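\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\title{A short construction of large intersecting $k$-graphs\\
with covering number $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Frankl, Wang, Yang and Zhang recently showed that for every $k>e^{32}$
some intersecting $k$-graph with covering number $k$ has at least
\[
 k^k\exp\bigl(-50\sqrt{k\log k}\bigr)
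\]
edges. We give a short, self-contained proof of this theorem.
Cyclic shifts take the place of their random injections, and the
covering number is found by double counting and a greedy choice.
\end{abstract}

\section{Introduction}
By a \emph{$k$-graph} we mean a family $\F$ of $k$-element sets, its
\emph{edges}. It is \emph{intersecting} if no two edges are disjoint.
A \emph{cover} of $\F$ is a set that meets all edges, and the
\emph{covering number} $\tau(\F)$ is the least size of a cover.
The edges of an intersecting $k$-graph are themselves covers, so its
covering number cannot exceed $k$. We write $m(k)$ for the largest number
of edges in an intersecting $k$-graph whose covering number equals $k$.
Throughout, $[n]=\{1,\ldots,n\}$, $x_+=\max\{x,0\}$, and $\log$ has base $e$.

The study of $m(k)$ goes back to Erd\H{o}s and Lov\'asz~\cite{EL}, who
showed that $\lfloor(e-1)k!\rfloor\le m(k)\le k^k$.
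We recall their example, as a variant of it forms part of our construction.

\begin{example}[Erd\H{o}s--Lov\'asz \cite{EL}]\label{ex:EL}
Take disjoint blocks $C_1,\ldots,C_k$ with $|C_t|=t$. An edge consists of
one whole block and one vertex from each later block.
\end{example}

Lov\'asz~\cite{L} expected this example to be optimal. Frankl, Ota and
Tokushige~\cite{FOT} found one with roughly $(k/2)^k$ edges (see also
Majumder~\cite{M}) and conjectured that $m(k)<(ck)^k$ for some constant
$c<1$ and all large $k$. In the other direction, after work of
Tuza~\cite{T}, Arman and Retter~\cite{AR} and Frankl~\cite{Fr},
Zakharov~\cite{Z} obtained
\[
 m(k)\le k^k\exp\bigl(-k^{1/2+o(1)}\bigr).
\]
The following recent theorem refutes the conjecture of \cite{FOT} and shows
that Zakharov's exponent $1/2$ is the right one.

\begin{theorem}[Frankl--Wang--Yang--Zhang \cite{FWYZ}]\label{thm:main}
If $k$ is an integer and $\log k\ge32$, then
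\[
 m(k)\ge k^k\exp\bigl(-50\sqrt{k\log k}\bigr).
\]
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}.
We obtain it by choosing parameters in the next statement.

\begin{theorem}\label{thm:param}
Let $v,r,s,q$ be positive integers with $r\le v$, $16\le s\le r/16$ and
\begin{equation}\label{eq:cond}
 r\ge 8q\log v,\qquad 2^{r/8}>2rq\,e^{v/q},\qquad s!>2^{r+1}v.
\end{equation}
Then $m(v+r)\ge v^v\,s!\,(v/16)^{r-s}$.
\end{theorem}

The general plan is due to \cite{FWYZ}. There are $v$ large disjoint blocks
$B_i$, each with a small auxiliary set $L_i$. An edge built on $B_i$ contains
most of $L_i\cap L_j$ for almost all $j$, and it meets $B_j$ for the remaining
$j$. Its vertices outside $B_i$ are drawn from pairwise disjoint sets, which
are also used to form further edges. The two properties in Lemma~\ref{lem:aux},
the exponential moment used for the second of them, the count of untouched
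blocks in \eqref{eq:I}, and the estimate behind \eqref{eq:greedy} are
likewise adapted from \cite{FWYZ}.

Two changes shorten the proof. First, the blocks become the rows of a square
grid, and the random injections of \cite{FWYZ} become cyclically shifted
columns. One double count (Claim~\ref{cl:crowded}) then replaces Hall's
theorem, the estimates for random bipartite graphs, and the union bounds over
all possible small covers. Second, we enlarge most blocks of
Example~\ref{ex:EL} to linear size by letting a fraction of the rows choose
vertices from them. This uses the idea behind \cite{FOT}, which is described
in terms of tournaments in \cite{Z}. It allows $k-v$ to be as large as
$|L_i|$. As a result, the $1$-factorization and the paired indices of
\cite{FWYZ} are not needed, and the sets $L_i$ can be chosen independently.

\section{The construction}

Section~\ref{sec:numbers} contains the numerical work that leads from
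Theorem~\ref{thm:param} to Theorem~\ref{thm:main}. After that, $v,r,s,q$ are
any integers as in Theorem~\ref{thm:param}, and $k=v+r$. We choose the sets
$L_i$ in Section~\ref{sec:aux}, define the $k$-graph in
Section~\ref{sec:graph}, and determine its covering number in
Section~\ref{sec:cover}.

\subsection{Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:param}}
\label{sec:numbers}

Put $\mu=\sqrt{k/\log k}$ and $\lambda=\mu\log k=\sqrt{k\log k}$.
Then $k=\lambda\mu$, $\mu>10^6$ and $\lambda\ge32\mu$. Let
\[
 r=\lceil10\lambda\rceil,\qquad s=\lceil16\mu\rceil,\qquad
 q=\lfloor5\mu/4\rfloor,\qquad v=k-r.
\]
We have $r\le k/10\le v$, $16\le s\le20\mu\le r/16$ and
$8q\log v\le10\lambda\le r$. As $q\ge1.2\mu$,
\[
 \frac r8\log2-\frac vq\ge0.86\lambda-\frac{\lambda}{1.2}
 >0.02\lambda>\log(2k^2)\ge\log(2rq).
\]
From $\log k\le10k^{0.1}$ we get $s/e\ge5\mu\ge k^{0.45}$, and so
\[
 \log s!\ge s\log(s/e)\ge7.2\lambda>0.7(r+1)+\log k>\log(2^{r+1}v).
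\]
Hence \eqref{eq:cond} holds. Since $k\log(k/v)\le kr/v\le10r/9$ and
$10/9+\log16<4$, Theorem~\ref{thm:param} gives
\[
 m(k)\ge s!\,v^{k-s}16^{-r}\ge s!\,k^{k-s}(v/k)^k16^{-r}
 \ge s!\,k^{k-s}e^{-4r}.
\]
Finally,
\[
 s\log k+4r-\log s!\le(16+40-7.2)\lambda+\log k+4<50\lambda,
\]
which proves Theorem~\ref{thm:main}.\qed

\subsection{An auxiliary hypergraph}\label{sec:aux}

Let $X$ be the union of pairwise disjoint $q$-sets $X_1,\ldots,X_r$.

\begin{lemma}\label{lem:aux}
There are sets $L_i=\{y_{i,1},\ldots,y_{i,r}\}$, $i\in[v]$, with
$y_{i,t}\in X_t$, such that
\begin{enumerate}
\item[(i)] each vertex of $X$ lies in $L_i$ for at most $r/8$ indices $i$;
\item[(ii)] whenever $i\in[v]$, $U\subseteq L_i$ and $|U|\le r/4$, fewer than
$s$ indices $j\ne i$ satisfy
\begin{equation}\label{eq:half}
 |U\cap L_j|\ge|L_i\cap L_j|/2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Pick all $y_{i,t}\in X_t$ uniformly and independently. If $d$ counts the
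indices $i$ for which $L_i$ contains a given vertex, then
$\mathbb E\,2^d=(1+1/q)^v\le e^{v/q}$. By Markov's inequality, (i) fails with
probability at most $rq\,e^{v/q}2^{-r/8}<1/2$.

For (ii), fix $i$, condition on $L_i$, and fix $U$. Inequality \eqref{eq:half}
says that $Z_j=|U\cap L_j|-|(L_i\setminus U)\cap L_j|$ is nonnegative, and
\[
 \Pr(Z_j\ge0)\le\mathbb E\,2^{Z_j}
 =\Bigl(1+\frac1q\Bigr)^{|U|}\Bigl(1-\frac1{2q}\Bigr)^{r-|U|}
 \le e^{(3|U|-r)/(2q)}\le e^{-r/(8q)}\le\frac1v.
\]
The variables $Z_j$, $j\ne i$, are independent, so the probability that at
least $s$ of them are nonnegative is at most $\binom vs v^{-s}\le1/s!$.
Summing over $i$ and $U$, we see that (ii) fails with probability at most
$v2^r/s!<1/2$.
\end{proof}

We fix such sets $L_1,\ldots,L_v$. The rest of the proof is deterministic.

\subsection{An intersecting $k$-graph $\F$ with many edges}\label{sec:graph}

The \emph{rows} are the sets $B_i=\{i\}\times\Z_v$, $i\in[v]$; second
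coordinates are always read modulo $v$. For $t\in[r]$ put
\[
 Q_t=\begin{cases}
 \varnothing,& t\le s,\\
 \{i\in[v]:i\equiv t\pmod{16}\},& t>s.
 \end{cases}
\]
Any two of these sets are equal or disjoint, and each $i$ lies in $Q_t$ for at
most $(r-s)/16+1\le r/16$ values of $t$. Take sets $C_1,\ldots,C_r$, disjoint
from each other, from the rows and from $X$, with
\[
 |C_t|=t+|Q_t|.
\]
For $i\in[v]$ and $t\in[r]$ put
\[
 T_{i,t}=\begin{cases}
 C_t,& i\in Q_t,\\
 \{y_{i,t}\}\cup\{(j,i+t):j\in[v]\setminus Q_t,\ j\ne i\},& i\notin Q_t.
 \end{cases}
\]
Because $r\le v$, the columns $i+1,\ldots,i+r$ are distinct. Thus, for each $i$,
\begin{equation}\label{eq:disjoint}
 B_i,\ T_{i,1}\cup C_1,\ \ldots,\ T_{i,r}\cup C_r
 \quad\text{are pairwise disjoint.}
\end{equation}
Let $\T_t$ consist of the sets $T_{i,t}$ with $i\notin Q_t$, together with all
sets formed by taking one vertex from each row $B_j$ with $j\notin Q_t$.
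Every member of $\T_t$ has size $v-|Q_t|$.

\begin{definition}\label{def:F}
For $i\in[v]$, let $\G_i$ be the family of all sets
$G=B_i\cup\{x_1,\ldots,x_r\}$ with $x_t\in T_{i,t}$ such that, for every
$j\in[v]\setminus\{i\}$,
\begin{equation}\label{eq:rule}
 G\cap B_j\ne\varnothing\quad\text{or}\quad
 |G\cap L_i\cap L_j|>|L_i\cap L_j|/2.
\end{equation}
For $t\in[r]$, let
\[
 \cH_t=\bigl\{T\cup C_t\cup\{z_{t+1},\ldots,z_r\}:
 T\in\T_t,\ z_\ell\in C_\ell\ (t<\ell\le r)\bigr\}.
\]
Set $\F=\G_1\cup\cdots\cup\G_v\cup\cH_1\cup\cdots\cup\cH_r$.
\end{definition}

\begin{claim}\label{cl:int}
$\F$ is an intersecting $k$-graph and $|\F|\ge v^v\,s!\,(v/16)^{r-s}$.
\end{claim}

\begin{proof}
Members of $\G_i$ have size $v+r=k$ by \eqref{eq:disjoint}, and members of
$\cH_t$ have size $(v-|Q_t|)+(t+|Q_t|)+(r-t)=k$. Since $Q_1=\varnothing$,
$|C_t|=t$ for $t\le s$, and $|C_t|\ge v/16$ for $t>s$,
\[
 |\F|\ge|\cH_1|\ge v^v\prod_{t=2}^r|C_t|\ge v^v\,s!\,(v/16)^{r-s}.
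\]

Edges from $\cH_t$ and $\cH_\ell$ with $t\le\ell$ meet in $C_\ell$, and two
edges of $\G_i$ share $B_i$. Let $G\in\G_i$ and $G'\in\G_j$ with $i\ne j$.
By \eqref{eq:rule}, either they meet in $B_i\cup B_j$, or each contains more
than half of $L_i\cap L_j$ and they meet there.

It remains to consider $G\in\G_i$ and an edge of $\cH_t$ arising from
$T\in\T_t$. If $i\in Q_t$ or $T=T_{i,t}$, the latter edge contains $T_{i,t}$,
which $G$ meets. Otherwise $T$ has a vertex in $B_i\subseteq G$.
\end{proof}

\subsection{The covering number of $\F$ is $k$}\label{sec:cover}

Suppose that $W$ is a cover of $\F$ with $|W|<k$. We shall find an edge of some
$\G_i$ that misses $W$.

Let $u$ be the largest index with $C_u\subseteq W$; if there is none, put $u=0$
and $C_0=\varnothing$. For $t>u$, the vertices $z_\ell$ in the definition of
$\cH_t$ can be taken outside $W$. Therefore
\begin{equation}\label{eq:meet}
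 W\cap(T\cup C_t)\ne\varnothing\qquad\text{for all }t>u\text{ and }T\in\T_t.
\end{equation}

\begin{claim}\label{cl:C}
$W$ meets $C_t$ for every $t>u$.
\end{claim}

\begin{proof}
It is enough to show that $W$ contains no row, for then every $\T_t$ has a
member missing $W$, and \eqref{eq:meet} applies. Assume that $B_i\subseteq W$.
As $|W|<2v$, no other row lies in $W$. We check that $W$ meets $T_{i,t}\cup C_t$
for every $t>u$. If $i\notin Q_t$, this is a case of \eqref{eq:meet}. If
$i\in Q_t$, then some member of $\T_t$ misses $W$, so $W$ meets $C_t$ by
\eqref{eq:meet}. Now \eqref{eq:disjoint} gives
$|W|\ge|B_i|+|C_u|+(r-u)\ge k$, a contradiction.
\end{proof}

Let $Q$ be the union of those $Q_t$ for which $C_t\subseteq W$. The sets $C_t$
contained in $W$ have total size at least $u+|Q|$. By Claim~\ref{cl:C}, $W$
therefore has at least $r+|Q|$ vertices in $C_1\cup\cdots\cup C_r$. Writing
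$w_j=|W\cap B_j|$, we obtain
\begin{equation}\label{eq:budget}
 \sum_{j=1}^vw_j+|W\cap X|<v-|Q|.
\end{equation}
Put
\[
 p=\sum_{j=1}^v(w_j-1)_+,\qquad I=\{i\in[v]\setminus Q:w_i=0\}.
\]
Exactly $\sum_jw_j-p$ rows meet $W$, so \eqref{eq:budget} yields
\begin{equation}\label{eq:I}
 |I|>|W\cap X|+p.
\end{equation}

For $i,j\in[v]$ let $n_{ij}=|\{t\in[s]:(j,i+t)\in W\}|$. Call an index $i\in I$
\begin{itemize}
\item \emph{heavy} if $|W\cap L_i|>r/8$;
\item \emph{blocked} if $T_{i,t}\subseteq W$ for some $t\in[r]$;
\item \emph{crowded} if $\sum_j(n_{ij}-1)_+\ge s-1$.
\end{itemize}
The next two claims bound the number of such indices by the two terms on the
right of \eqref{eq:I}.

\begin{claim}\label{cl:heavy}
At most $|W\cap X|$ indices are heavy or blocked.
\end{claim}

\begin{proof}
Let $i\in I$ and $T_{i,t}\subseteq W$. If $i\in Q_t$, then $C_t\subseteq W$,
which would put $i$ in $Q$. So $i\notin Q_t$, and the definition of $T_{i,t}$
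shows that
\[
 y_{i,t}\in W\qquad\text{and}\qquad I\setminus\{i\}\subseteq Q_t.
\]
Suppose that also $T_{i',t'}\subseteq W$ for some $i'\in I\setminus\{i\}$.
Then $i\in Q_{t'}\setminus Q_t$, so $t\ne t'$ and $Q_t\cap Q_{t'}=\varnothing$.
It follows that $I=\{i,i'\}$. But $y_{i,t}$ and $y_{i',t'}$ are two distinct
vertices of $W\cap X$, contrary to \eqref{eq:I}. Hence at most one index is
blocked.

If $W\cap X=\varnothing$, no index is heavy or blocked. Otherwise fewer than
$|W\cap X|$ indices are heavy, because Lemma~\ref{lem:aux}(i) gives
$\sum_i|W\cap L_i|\le(r/8)|W\cap X|$.
\end{proof}

\begin{claim}\label{cl:crowded}
At most $p$ indices are crowded.
\end{claim}

\begin{proof}
Fix $j$ with $w_j\ge1$ and let $A=\{c\in\Z_v:(j,c)\in W\}$. We have
$\sum_in_{ij}=sw_j$, and $n_{ij}>0$ exactly when the residue of $i$ lies in
$(A-1)\cup\cdots\cup(A-s)$. No nonempty proper subset of $\Z_v$ is invariant
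under a shift by one. So each successive translate enlarges this union until it
is all of $\Z_v$, and the union has at least $\min\{v,w_j+s-1\}$ elements. Thus
\[
 \sum_{i=1}^v(n_{ij}-1)_+\le sw_j-\min\{v,w_j+s-1\}
 =(s-1)(w_j-1)+(w_j+s-1-v)_+.
\]
The last term vanishes unless $w_j>v/2$. By \eqref{eq:budget}, this happens for
at most one $j$, and then the term is at most $s-2$ since $w_j<v$.
Summing over $j$,
\[
 \sum_{i=1}^v\sum_{j=1}^v(n_{ij}-1)_+\le(s-1)p+s-2<(s-1)(p+1).
\]
Each crowded index $i$ contributes at least $s-1$ to the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
By \eqref{eq:I} and Claims~\ref{cl:heavy} and~\ref{cl:crowded}, some $i\in I$ is
not heavy, blocked or crowded. Let
\[
 U=\{y_{i,t}:t\le s\ \text{ or }\ i\in Q_t\ \text{ or }\ y_{i,t}\in W\}.
\]
As $i$ is not heavy, $|U|\le s+r/16+r/8\le r/4$. By Lemma~\ref{lem:aux}(ii), the
indices $j\ne i$ satisfying \eqref{eq:half} can be listed as $j_1,\ldots,j_d$,
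where $d\le s-1$ and $n_{ij_1}\ge\cdots\ge n_{ij_d}$. As $i$ is not crowded,
for $1\le a\le d$ we have
\begin{equation}\label{eq:greedy}
 a(n_{ij_a}-1)\le\sum_j(n_{ij}-1)_+<s-1\le a(s-a).
\end{equation}
Hence $n_{ij_a}\le s-a$, that is, $(j_a,i+t)\notin W$ for at least $a$ values
$t\in[s]$. So we can choose distinct $t_1,\ldots,t_d\in[s]$, one after another,
with $(j_a,i+t_a)\notin W$.

Now select $x_t\in T_{i,t}\setminus W$ for every $t\in[r]$ as follows.
\begin{itemize}
\item For $t=t_a$ take $x_t=(j_a,i+t_a)$. It lies in $T_{i,t}$ because
$Q_t=\varnothing$.
\item If $y_{i,t}\notin U$, then $t>s$, $i\notin Q_t$ and $y_{i,t}\notin W$.
Take $x_t=y_{i,t}$.
\item For every other $t$ take any vertex of $T_{i,t}\setminus W$. There is one
because $i$ is not blocked.
\end{itemize}
The set $G=B_i\cup\{x_1,\ldots,x_r\}$ meets the rows $B_{j_1},\ldots,B_{j_d}$.
For every other $j\ne i$, inequality \eqref{eq:half} fails, so
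$L_i\setminus U\subseteq G$ contains more than half of $L_i\cap L_j$.
Thus \eqref{eq:rule} holds and $G\in\G_i$. Since $w_i=0$, the edge $G$ misses
$W$, a contradiction.

Consequently $\tau(\F)=k$, and Claim~\ref{cl:int} completes the proof.
\end{proof}

\section{Concluding remarks}

The sets $Q_t$ serve only to make the blocks $C_t$ large. If all of them are
taken to be empty, the same argument gives $m(v+r)\ge v^v\,r!$, and hence
$m(k)\ge k^k\exp\bigl(-O(\sqrt k\log^{3/2}k)\bigr)$. This is already enough to
refute the conjecture of \cite{FOT} and to match the exponent $1/2$ in \cite{Z}.

The first two conditions in \eqref{eq:cond} force $r^2\ge64v\log v$. So
Theorem~\ref{thm:param} cannot remove the factor $\sqrt{\log k}$, and we do not
know whether $m(k)\ge k^k\exp\bigl(-O(\sqrt k)\bigr)$.

\end{document}
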